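\documentclass[aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\ab}{\bar\alpha}
\newcommand{\Mb}{\bar M}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Reconstructing the seesaw sector from supersymmetric mass spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy $SU(5)$ multiplets, such as those of the type-II and type-III seesaw,
distort the superpartner spectrum. We solve the inverse problem analytically
for the 1-loop RGEs, allowing any number of thresholds. If the
first-generation sfermion masses unify, the spectrum of a model with one
threshold is not reproduced by any other set of thresholds. Type-II and
type-III are therefore never degenerate. The seesaw scale is a root of a
quadratic equation built from low-energy data, and this equation is unchanged
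by the leading effects of the heavy soft masses and $B$-terms. In type-III the
three $24$-plet masses are fixed individually, in mSugra even for arbitrary
Yukawa couplings. If only $SU(5)$ relations are assumed at the GUT scale, a
one-threshold fit has exactly one solution, whose mass lies between the
lightest and the heaviest true threshold. We estimate the accuracies required
and specify which 2-loop effects are not covered.
\end{abstract}

\maketitle

\section{Introduction}

Superpartner masses, should they be measured, would be among the few
observables sensitive to the particle content between the TeV scale and the
GUT scale $M_G$ \cite{Martin:1993,Kawamura:1994}. Neutrino masses give a
reason to expect new states in this range. The type-I seesaw \cite{typeI}
needs only singlets. Type-II \cite{typeII} and type-III \cite{Foot:1988} need
$SU(2)$ triplets, which are embedded in complete $SU(5)$ multiplets to preserve
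gauge coupling unification \cite{Ma:1998,Rossi:2002}. These multiplets change
the renormalization group equations (RGEs) of all soft masses.

The effect of a given heavy sector is well understood. Extra matter raises
sfermion masses relative to gaugino masses \cite{Endo:2003}. Buckley and
Murayama \cite{Buckley:2006} proposed certain mass ratios as a test of the
seesaw and compared the three types at fixed values of the seesaw scale
$m_{SS}$. Two-loop corrections to these ratios were computed in
\cite{Hirsch:2008,Esteves:2010}, and \cite{Esteves:2010} noted that a
sufficiently light type-III sector can not be imitated by minimal type-II.

Much less is known about the inverse problem. Hirsch, Reichert and Porod
\cite{HRP} fitted $m_{SS}$ to forecasted collider data at several benchmark
points of minimal supergravity (mSugra), using 2-loop RGEs. They found that
both seesaws could be separated from pure mSugra over most of the relevant
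range of $m_{SS}$. In these fits the seesaw Yukawa couplings were negligible or
fixed. The three $24$-plets were degenerate, and it was left open whether this
assumption can be removed. Ref.~\cite{HRP} also states, on the basis of a
numerical check, that at 1-loop order a change of the seesaw type can always be
compensated by a change of $m_{SS}$.

Later work treated type-I \cite{Arbelaez:2011}, $SO(10)$ breaking chains
\cite{DeRomeri:2011} and the heavier spectra required by the measured Higgs
mass \cite{Hirsch:2012}. Biggio {\it et al.} \cite{Biggio:2012} described
general intermediate-scale sectors by two parameters and studied observables
which test them. For one messenger threshold in deflected mirage mediation,
analytic spectra and sum rules are given in \cite{Choi:2009}, and the SUSY
breaking parameters are expressed through RG invariants in \cite{Huitu:2015}.
We are not aware of any earlier uniqueness statement or bound that holds for an
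unknown number of thresholds.

Here we derive such statements. They hold at every point of parameter space
and do not depend on the overall SUSY mass scale.
(i) For universal first-generation sfermion masses, a single threshold is
identified uniquely among all heavy sectors. The 1-loop degeneracy of
\cite{HRP} is thus only approximate.
(ii) All three masses of a non-degenerate type-III sector are determined.
(iii) The seesaw scale is given by a closed formula in which the seesaw type
does not appear.
(iv) With only $SU(5)$ boundary conditions, the spectrum still bounds the
lightest and the heaviest threshold and the total amount of heavy matter.
The proofs are exact for the 1-loop RGEs, and (iii) also survives two
higher-order effects. We do not prove the statements for the full 2-loop
equations, so a fit to real data will still need a calculation like that of
\cite{HRP}.

Section \ref{sec:models} fixes the notation. Section \ref{sec:results}
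introduces the observables and derives a sign rule from which most results
follow. It then treats universal and $SU(5)$ boundary conditions in turn,
followed by Yukawa couplings, higher orders and accuracies. Section
\ref{sec:concl} concludes.

\section{Supersymmetric seesaws}
\label{sec:models}

We use the models of \cite{HRP}. Type-II adds a $15=S_1+T_1+Z_1$ and a
$\overline{15}=S_2+T_2+Z_2$ to the MSSM. Up to normalization, the new
trilinear couplings are
\begin{equation}\label{eq:WII}
W_{II}\supset Y_T LT_1L+Y_S D^cS_1D^c+Y_Z D^cZ_1L
+\lambda_1H_dT_1H_d+\lambda_2H_uT_2H_u .
\end{equation}
Type-III adds three copies of $24=B_M+W_M+G_M+X_M+\bar X_M$, with
\begin{equation}\label{eq:WIII}
W_{III}\supset H_u(W_MY_W+B_MY_B)L+H_u\bar X_MY_XD^c .
\end{equation}
Neither superpotential contains $Q$, $U^c$ or $E^c$.

A complete multiplet shifts the MSSM coefficients $(b_1,b_2,b_3)=(33/5,1,-3)$
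by a common amount $N$, its index. One has $N=7$ for $15+\overline{15}$ and
$N=5$ for each $24$. By a {\em heavy sector} we mean any finite list of masses
$\Lambda_1<\dots<\Lambda_n<M_G$ with real indices $N_k>0$. Two sectors are
regarded as equal if these lists agree. For $n=1$ we write $\Lambda_1=m_{SS}$.

Let $\ab$ be the value at which the measured gauge couplings meet when they are
extrapolated with the MSSM coefficients. At 1-loop order they meet at $M_G$ for
every heavy sector. We replace the renormalization scale $\mu$ by
\begin{equation}
z=\epsilon\ln\frac{M_G}{\mu},\qquad \epsilon=\frac{\ab}{2\pi}.
\end{equation}
The thresholds lie at $z_1>\dots>z_n>0$, and the soft masses are measured at
$z_0>z_1$. Since $\alpha_3$ is finite there, $z_0<1/3$. The true couplings are
\begin{equation}\label{eq:A}
\frac{\ab}{\alpha_i(z)}=A(z)+b_iz,\qquad
A(z)=1-\sum_kN_k\max(z_k-z,0).
\end{equation}
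We assume that there is no Landau pole, i.e.\ $A(0)=\ab/\alpha(M_G)>0$. The
kinks of $A$ give the $z_k$ and $N_k$, so $A$ determines the heavy sector. It
is concave, being the lower envelope of straight lines:
\begin{equation}\label{eq:lines}
A(z)=\min_{0\le k\le n}(a_k+n_kz),\qquad
n_k=\sum_{l\le k}N_l,\qquad a_k=1-\sum_{l\le k}N_lz_l>0 ,
\end{equation}
with $n_0=0$ and $a_0=1$.

\section{Results and discussion}
\label{sec:results}

\subsection{Setup and observables}
\label{sec:setup}

At 1-loop order the quantities $\Mb_i=\ab M_i/\alpha_i$ do not run and are
therefore measurable. We take them to be non-zero and write $\Mb_i^2$ for
$|\Mb_i|^2$. A sfermion $f$ with negligible Yukawa couplings obeys
\cite{Martin:1994}
\begin{equation}\label{eq:rge}
\frac{dm_f^2}{dz}=2\sum_i\frac{c_i^f\,\Mb_i^2}{(A+b_iz)^3}
+Y_f\frac{d\xi}{dz}.
\end{equation}
The coefficients $c^f_i$ and hypercharges $Y_f$ are listed in table
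\ref{tab:c}. The quantity $\xi$ is the integrated hypercharge trace term. It is
the same for all $f$, and we treat it as unknown.

\begin{table}[h]
\begin{tabular}{|c|ccccc|}
\hline
$f$ & $Q$ & $U$ & $D$ & $L$ & $E$\\ \hline
$c_1^f$ & $1/30$ & $8/15$ & $2/15$ & $3/10$ & $6/5$\\
$c_2^f$ & $3/2$ & 0 & 0 & $3/2$ & 0\\
$c_3^f$ & $8/3$ & $8/3$ & $8/3$ & 0 & 0\\
$Y_f$ & $1/6$ & $-2/3$ & $1/3$ & $-1/2$ & $1$\\ \hline
\end{tabular}
\caption{\label{tab:c}Group factors in eq.~(\ref{eq:rge}).}
\end{table}

Integration gives
\begin{equation}\label{eq:sol}
m_f^2(z_0)=m_f^2(0)+Y_f\,\xi+\sum_ic_i^f\Mb_i^2\,(f_i+j_i),
\end{equation}
where $f_i=[1-(1+b_iz_0)^{-2}]/b_i$ is the known MSSM part and
\begin{equation}\label{eq:j}
j_i=2\int_0^{z_0}dz\left[\frac1{(A(z)+b_iz)^3}-\frac1{(1+b_iz)^3}\right]
\end{equation}
is due to the heavy sector. For the first generation we abbreviate the
measurable quantities $m_f^2(z_0)-\sum_ic_i^f\Mb_i^2f_i$ by $Q$, $U$, $D$, $L$
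and $E$. Three sets of boundary conditions at $M_G$ will be used. In each case
the identities follow by inserting table \ref{tab:c} into eq.~(\ref{eq:sol}).

If the five sfermion masses are universal, then for arbitrary gaugino masses
\begin{eqnarray}
4\Mb_1^2\,j_1&=&3Q+4U-7D-3L+3E,\nonumber\\
12\Mb_2^2\,j_2&=&9Q-9D-L+E,\label{eq:jobs}\\
8\Mb_3^2\,j_3&=&3Q+2U-2D-3L.\nonumber
\end{eqnarray}
If only the $SU(5)$ relations $m_Q^2=m_U^2=m_E^2$, $m_D^2=m_L^2$ and
$\Mb_i=\Mb$ hold, two combinations remain measurable:
\begin{eqnarray}
P_2\equiv3j_2-j_1&=&(3Q-2U-D+L-E)/(2\Mb^2),\nonumber\\
P_3\equiv4j_3-j_1&=&3(Q+D-L-E)/(4\Mb^2).\label{eq:P}
\end{eqnarray}
If $L$ and $D$ are discarded as well, one still has
\begin{equation}\label{eq:Sigma}
\Sigma\equiv P_2+\tfrac23P_3=(2Q-U-E)/\Mb^2 .
\end{equation}
Combinations of this kind are familiar from mass sum rules
\cite{Martin:1993,Buckley:2006,Anant:2007}. None of them depends on $\xi$.
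Hence the Higgs soft masses, the third generation, the trilinear terms,
$\tan\beta$ and $\lambda_{1,2}$ are all arbitrary.

We neglect the MSSM Yukawa couplings of the first generation throughout.
Eq.~(\ref{eq:Sigma}) then holds for any seesaw Yukawa couplings.
Eqs.~(\ref{eq:jobs}) and (\ref{eq:P}) require those of the first-generation $L$
and $D^c$ to be negligible. For type-III in mSugra this condition is removed in
section \ref{sec:beyond}.

\subsection{Mass spectra and a sign rule}

Eq.~(\ref{eq:j}) is non-linear in $A$, but a change of variables turns it into
a linear transform. The function $s(z)=A(z)/z=\min_k(a_k/z+n_k)$ decreases
strictly from $\infty$ to $s_0=1/z_0>3$. Its inverse is $z=1/v(s)$, with
\begin{equation}
v(s)=\max_{0\le k\le n}\frac{s-n_k}{a_k}\ \ge\ s .
\end{equation}
Write $j_i=6\int dz\int_{A(z)}^1dy\,(y+b_iz)^{-4}$ and substitute $y=sz$. The
integrand becomes $z^{-3}(s+b_i)^{-4}$, and the region becomes $1/v(s)<z<1/s$.
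Integrating over $z$,
\begin{equation}\label{eq:spec}
j_i=3\int_{s_0}^\infty ds\,\bigl[v(s)^2-s^2\bigr]\,k_i(s),\qquad
k_i(s)=\frac1{(s+b_i)^4}.
\end{equation}
The integral converges because $v$ grows linearly. The three $j_i$ are thus
moments of one non-negative function, with kernels that do not depend on the
model. Since $0<k_1<k_2<k_3$, every non-empty heavy sector has
\begin{equation}\label{eq:order}
0<j_1<j_2<j_3 .
\end{equation}
The kernels of $P_2$ and $P_3$ are $\kappa_2=3k_2-k_1>0$ and
$\kappa_3=4k_3-k_1>0$.

Now take two different sectors $A$ and $\tilde A$. Put $d=\tilde A-A$ and
$\delta j_i=j_i-\tilde\jmath_i$, and define $\delta P_{2,3}$ likewise. We say
that $d$ has the pattern $(-,+)$ if $d\le0$ below some point of $(0,z_0)$ and
$d\ge0$ above it. Other patterns are read in the same way, in the direction of
increasing $z$.

\medskip
\noindent{\bf Sign rule.} {\em
(a) If $d\ge0$, then $\delta P_2>0$ and $\delta P_3>0$.
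(b) If $d$ has the pattern $(-,+)$ and $\delta P_2=0$, then $\delta P_3>0$.
(c) If $d$ has the pattern $(+,-,+)$ and $\delta P_2=\delta P_3=0$, then
$\delta j_1>0$.}
\medskip

Counting sign changes is the standard method for Chebyshev systems
\cite{Karlin}, and related moment methods are used to reconstruct UV spectra
from effective field theories \cite{Wan:2024}. We give a direct proof.

\medskip
\pf By eq.~(\ref{eq:spec}), $\delta j_i=3\int\phi\,k_i\,ds$ with
$\phi=v^2-\tilde v^2$. At $z=1/v(s)$ we have $A(z)=sz$, and $\tilde A(z)-sz$
has the sign of $1/z-\tilde v(s)$. So $\phi(s)$ has the sign of $d(z)$. As
$\phi$ is continuous and not identically zero, (a) follows from
$\kappa_{2,3}>0$.

Next let $u=1/(s+b_1)$, which increases with $z$ and lies in $(0,5/48)$. Then
\begin{equation}
R_i\equiv\frac{k_i}{k_1}=(1-\beta_iu)^{-4}>1,\qquad
\beta_2=\frac{28}5,\quad\beta_3=\frac{48}5 .
\end{equation}
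Using $4R_3/(4R_3-1)>1$ and $3R_2/(3R_2-1)<3/2$,
\begin{equation}
\frac{d}{du}\ln\frac{\kappa_3}{\kappa_2}
=\frac{4\beta_3}{1-\beta_3u}\,\frac{4R_3}{4R_3-1}
-\frac{4\beta_2}{1-\beta_2u}\,\frac{3R_2}{3R_2-1}
>\frac{4\beta_3-6\beta_2}{1-\beta_2u}>0 .
\end{equation}
For (b), let $\gamma$ be the value of $\kappa_3/\kappa_2$ at the dividing
point. Then $\kappa_3-\gamma\kappa_2$ has the pattern $(-,+)$ and no other
zero. Hence $\delta P_3=3\int\phi\,(\kappa_3-\gamma\kappa_2)\,ds>0$.

For (c), consider the plane curve $(R_2(u),R_3(u))$. It starts at $(1,1)$ and
is strictly convex, because its slope
\begin{equation}
\frac{dR_3}{dR_2}=\frac{12}7\left(\frac{1-\beta_2u}{1-\beta_3u}\right)^5
\end{equation}
increases with $u$. Draw the straight line through the two points of the curve
that correspond to the dividing points. The curve lies below the line between
these points and above it elsewhere. The line passes below $(1,1)$ with slope
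larger than $12/7$. Its height at $R_2=1/3$ is thus less than $-1/7$, so the
point $(1/3,1/4)$ lies above it. The affine function which vanishes on the line
and equals $1$ at this point has the form
$1+\gamma_2(3R_2-1)+\gamma_3(4R_3-1)$. Multiplying by $k_1$, we see that
$\psi=k_1+\gamma_2\kappa_2+\gamma_3\kappa_3$ has the pattern $(+,-,+)$ and only
two zeros. Hence $\delta j_1=3\int\phi\,\psi\,ds>0$. \epf

Exchanging the two sectors covers the opposite patterns. Consequently, {\em if
two different sectors have the same $P_2$ and $P_3$, then $d$ changes sign at
least twice. If they have the same $j_1$, $j_2$ and $j_3$, it changes sign at
least three times.}

\subsection{Analysis for universal sfermion masses}

We begin with the case in which all three $j_i$ are known from
eq.~(\ref{eq:jobs}). A general heavy sector has arbitrarily many parameters,
yet three numbers suffice to recognize a single threshold.

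\begin{result}\label{r:one}
The values $(j_1,j_2,j_3)$ of a sector with one threshold are not reproduced by
any other heavy sector.
\end{result}

\pf Let $\tilde A$ have its only threshold at $z_S$, and let $A$ be arbitrary.
For $z\ge z_S$ one has $d=1-A\ge0$. On $[0,z_S]$ the function $\tilde A$ is
linear and $A$ is concave, so $d$ is convex. The set on which $d<0$ is
therefore an interval, and $d$ changes sign at most twice. By the sign rule,
equal $j_i$ imply $A=\tilde A$. \epf

In particular, no type-II spectrum coincides with a type-III spectrum, whatever
the three $24$-plet masses are. Squark masses are essential for this
conclusion. With $\xi=0$ and a common gaugino mass, first-generation sleptons
and gauginos provide only the number $(L-E)/\Mb^2=\frac32j_2-\frac9{10}j_1$. A
change of $N$ can then be compensated by a change of $m_{SS}$, in agreement
with the observation in \cite{HRP}.

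\begin{result}\label{r:three}
In the type-III seesaw, $(j_1,j_2,j_3)$ determine all three $24$-plet masses.
Masses may coincide or be equal to $M_G$.
\end{result}

\pf Any two such sectors have the form (\ref{eq:lines}) with the same slopes
$n_k=5k$, $k=0,\dots,3$. To each $z$ with $d(z)\neq0$ assign the label $k(z)$
of a line which attains the smaller of $A(z)$ and $\tilde A(z)$. This label is
not $0$, since the smaller value is less than $1$. Suppose that $z<z'$ and
$d(z)>0>d(z')$, with labels $k$ and $k'$. Then
\begin{eqnarray}
a_k+n_kz&=&A(z)\ <\ \tilde A(z)\ \le\ \tilde a_{k'}+n_{k'}z,\nonumber\\
\tilde a_{k'}+n_{k'}z'&=&\tilde A(z')\ <\ A(z')\ \le\ a_k+n_kz'.
\end{eqnarray}
Adding these gives $(n_k-n_{k'})(z'-z)>0$, so $k>k'$. By symmetry the same
holds if $d(z)<0<d(z')$. The label thus drops at every sign change. It takes at
most three values, so $d$ changes sign at most twice. Equal $j_i$ again imply
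$A=\tilde A$. \epf

For a single threshold at $z_S$ the inversion can be done explicitly. Define
\begin{equation}
h_i=\frac{\alpha_i(m_{SS})}{\ab}=\frac1{1+b_iz_S},\qquad
r=\frac{\alpha(M_G)}{\ab}=\frac1{1-Nz_S}.
\end{equation}
On $[0,z_S]$ the function $A+b_iz$ runs linearly from $1/r$ to $1/h_i$, so that
\begin{equation}\label{eq:ints}
2\int_0^{z_S}\!\frac{dz}{(A+b_iz)^3}=z_S\,(r^2h_i+rh_i^2),\qquad
\int_0^{z_S}\!\frac{dz}{(A+b_iz)^2}=z_S\,rh_i .
\end{equation}
The MSSM integral is the case $r=1$. Therefore
\begin{equation}\label{eq:pq}
j_i=p\,h_i+q\,h_i^2,
\end{equation}
with
\begin{equation}\label{eq:pq1}
p=z_S(r^2-1),\qquad q=z_S(r-1)=Nrz_S^2 .
\end{equation}
From the measured $j_i$ we form the polynomial
\begin{eqnarray}
F(w)&=&5j_1(1+b_1w)^2-12j_2(1+b_2w)^2+7j_3(1+b_3w)^2\nonumber\\
&=&F_0+2F_1w+F_2w^2,\label{eq:F}
\end{eqnarray}
where $F_m=5b_1^mj_1-12b_2^mj_2+7b_3^mj_3$.

\begin{result}\label{r:formula}
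Suppose that the $j_i$ are not all zero and have the form (\ref{eq:pq}), with
$q\ge0$ and any $p$. Then $z_S$ is the only root of $F$ at which $F'\le0$. For
the 1-loop values (\ref{eq:pq1}) this gives
\begin{equation}\label{eq:inv}
z_S=\frac{F_0}{\sqrt{F_1^2-F_0F_2}-F_1},\qquad
m_{SS}=M_G\,e^{-z_S/\epsilon},
\end{equation}
and the index is
\begin{equation}\label{eq:N}
N=\frac{q}{z_S(z_S+q)},\qquad q=\frac{j_3/h_3-j_2/h_2}{h_3-h_2}.
\end{equation}
\end{result}

\pf The weights $\omega=(5,-12,7)$ satisfy $\sum\omega_i=\sum\omega_ib_i=0$ and
$\Omega\equiv\sum\omega_ib_i^2=1344/5$. Thus $\sum\omega_ig(b_i)$ is $\Omega$
times the second divided difference of any function $g$. In particular
$\sum\omega_ih_i=\Omega z_S^2h_1h_2h_3$. Since $j_i/h_i^2=p(1+b_iz_S)+q$ is
linear in $b_i$, we have $F(z_S)=0$. Using $b_ih_i=(1-h_i)/z_S$,
\begin{equation}\label{eq:Fp}
F'(z_S)=2\sum_i\omega_ib_i(p+qh_i)=-2\,\Omega\,q\,z_S\,h_1h_2h_3\le0 .
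\end{equation}
The $b_i$ are distinct, so $F$ vanishes identically only if all $j_i$ do. A
non-zero polynomial of degree at most two has at most one root with $F'\le0$.
At this root $F_1+F_2z_S=-\sqrt{F_1^2-F_0F_2}$. Inserting this into
$F_0+F_1z_S+z_S(F_1+F_2z_S)=0$ gives eq.~(\ref{eq:inv}). Its denominator is
positive because $F_1=33j_1-12j_2-21j_3<0$ by eq.~(\ref{eq:order}).
Eq.~(\ref{eq:N}) follows from eqs.~(\ref{eq:pq}) and (\ref{eq:pq1}). \epf

The seesaw type is an output of this procedure: $N=7$ for type-II and $N=15$
for degenerate type-III. One relation is left over, the value of $p$ in
eq.~(\ref{eq:pq1}). By Result \ref{r:one}, a sector with several thresholds can
not satisfy all three relations with admissible $z_S$ and $N$.

\subsection{$SU(5)$ boundary conditions only}

We now let the soft masses of the $10$ and the $\bar5$ be independent, so that
only $P_2$ and $P_3$ are known. Suppose that these are fitted with a single
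threshold. The next result states what the fit implies about the true heavy
sector.

\begin{result}\label{r:bounds}
For every non-empty heavy sector there is exactly one single-threshold sector
with the same $P_2$ and $P_3$. Denote its parameters by a star. If $n\ge2$,
then
\begin{equation}\label{eq:bounds}
\Lambda_1<m_{SS}^*<\Lambda_n,\qquad N_1<N^*<\sum_kN_k,\qquad
\alpha^*(M_G)<\alpha(M_G),\qquad j_1^*<j_1 .
\end{equation}
\end{result}

\pf For two single-threshold sectors, $d$ is linear below the smaller of the
two threshold positions and has a fixed sign from there on. It changes sign at
most once, and uniqueness follows from the sign rule.

For existence, let $n\ge2$ and place a trial threshold at $w$. By
eqs.~(\ref{eq:pq}) and (\ref{eq:pq1}), its value of $P_2$ increases
continuously from $0$ to $\infty$ as the index runs from $0$ to $1/w$. There is
thus a unique index, continuous in $w$, for which $\delta P_2=0$. Call this
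sector $\tilde A$. By part (a) of the sign rule, $d$ takes both signs.

For $w=z_n$, $d$ is linear below $w$ and non-negative from $w$ on. Its pattern
is $(-,+)$, so $\delta P_3>0$. For $w=z_1$, $d$ is convex below $w$ and
vanishes from $w$ on. Its pattern is $(+,-)$, so $\delta P_3<0$. Hence
$\delta P_3=0$ at some $z^*$ with $z_n<z^*<z_1$. This proves existence and the
first pair of inequalities.

For $w=z^*$ the sign rule requires at least two sign changes. Since $d$ is
convex on $[0,z^*]$ and non-negative beyond, its pattern is $(+,-,+)$, with
$d(0)>0$ and $d(z_-)<0$ at some $z_-<z^*$. The condition $d(0)>0$ is the
inequality for $\alpha(M_G)$, and part (c) gives the one for $j_1$. Below $z^*$
we have $d'=N^*-A'$ with $N_1\le A'\le\sum_kN_k$. As $d$ falls somewhere in
$(0,z_-)$ and rises somewhere in $(z_-,z^*)$, the bounds on $N^*$ follow. \epf

All inequalities in eq.~(\ref{eq:bounds}) become equalities for $n=1$, so they
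can not be improved in general. The fitted scale is an upper limit on the
lightest heavy mass, whatever else is present below $M_G$. A value $N^*\neq7$
excludes minimal type-II, and $N^*>15$ excludes minimal type-III as well.
Within type-III, $N^*>10$ shows that all three $24$-plets lie below $M_G$.

Result \ref{r:bounds} also clarifies two-parameter descriptions of the heavy
sector, such as that of \cite{Biggio:2012}. One effective threshold always
reproduces $P_2$ and $P_3$ exactly, but for $n\ge2$ it never reproduces all
three $j_i$.

Result \ref{r:one} fails if only $P_2$ and $P_3$ are known. To see this, fix
one $24$-plet at $z_1<1/15$ and lower the masses of the other two from $M_G$ to
$\Lambda_1$. Then $N^*$ goes from $5$ to $15$. It does so continuously, because
a continuous injective map of an open subset of the plane into the plane has a
continuous inverse. At some point $N^*=7$, and this type-III sector has the
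same $P_2$ and $P_3$ as a type-II sector.

Finally, suppose that only $\Sigma$ is known. By part (a) of the sign rule it
is positive for every non-empty sector, and it grows strictly when any heavy
mass is lowered. It therefore fixes $m_{SS}$ in type-II and in degenerate
type-III, for arbitrary seesaw Yukawa couplings.

\subsection{Yukawa couplings and higher orders}
\label{sec:beyond}

For seesaw scales above about $10^{14}$ GeV the seesaw Yukawa couplings are
large and affect $m_L^2$ and $m_D^2$. In type-III their effect can be
eliminated exactly. We use the following property of the 1-loop RGEs, which
underlies the known RG invariants \cite{Demir:2004,Carena:2010}. If all
trilinear couplings conserve a $U(1)$ charge $X$, the Yukawa and trilinear soft
terms cancel in the RGE of ${\rm Tr}(Xm^2)$, the trace running over all field
components. Indeed, each coupling enters this trace multiplied by the sum of
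the charges of its three fields.

The MSSM Yukawa couplings and eq.~(\ref{eq:WIII}) conserve two charges under
which the $24$-plets are neutral. Their non-zero values are
$(Q,U^c,E^c,H_d)=(1,-1,1,-1)$ and $(H_u,H_d,L,D^c,U^c)=(1,1,-1,-1,-1)$. The
corresponding traces,
\begin{eqnarray}
I_1&=&{\rm Tr}(6{\bf m}_Q^2-3{\bf m}_U^2+{\bf m}_E^2)-2m_{H_d}^2,\nonumber\\
I_2&=&2m_{H_u}^2+2m_{H_d}^2-{\rm Tr}(2{\bf m}_L^2+3{\bf m}_D^2+3{\bf m}_U^2),
\end{eqnarray}
contain only light fields and are continuous at the thresholds. Here ${\rm Tr}$
runs over generations.

Assume that all light scalar masses are universal at $M_G$, as in mSugra. Let
$\hat m_L^2$ and $\hat m_D^2$ denote the right-hand sides of eq.~(\ref{eq:sol})
for $L$ and $D$. The corresponding expressions for $H_d$ and $H_u$ are
$\hat m_L^2$ and $\hat m_L^2+\xi$. With $m^2_{Q,U,E}$ the first-generation
masses, one has at $z_0$
\begin{eqnarray}
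I_1&=&3(6m_Q^2-3m_U^2+m_E^2)-2\hat m_L^2,\nonumber\\
I_2&=&2\xi-2\hat m_L^2-9\hat m_D^2-9m_U^2,\\
\tfrac{10}3\,\xi&=&m_Q^2-2m_U^2+\hat m_D^2-\hat m_L^2+m_E^2 .\nonumber
\end{eqnarray}
The first equation gives $\hat m_L^2$. After eliminating $\xi$, the second
contains $\hat m_D^2$ with coefficient $-42/5$ and so gives $\hat m_D^2$. With
these in place of $m_L^2$ and $m_D^2$, eq.~(\ref{eq:jobs}) holds again. Thus
{\em in mSugra the three $24$-plet masses are determined for arbitrary Yukawa
matrices}. This requires the Higgs soft masses and all three generations to be
measured. The construction does not carry over to type-II, since no non-trivial
charge with neutral $15$-plets is conserved by all of its couplings.

We turn to the soft terms of the heavy fields, for a single threshold and a
common gaugino mass $M_{1/2}$. They enter beyond the 1-loop RGEs, but their
effects are enhanced by $N$ and involve parameters which can not be measured
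directly. There are two such effects. First, the 2-loop RGEs contain the term
\cite{Martin:1994}
\begin{equation}
\frac{dm_f^2}{d\ln\mu}\supset
4\sum_ic_i^f\left(\frac{\alpha_i}{4\pi}\right)^2{\rm Tr}(T_i\,m^2),
\end{equation}
with $T_i$ the Dynkin index. We keep the part $Nm_H^2$ of the trace, where
$m_H^2$ is the soft mass squared of the heavy fields at $M_G$. Second, a
bilinear soft term $B$ makes the heavy fields act as messengers of gauge
mediation \cite{Giudice:1998,Joaquim:2006}. At $m_{SS}$ they contribute
\begin{equation}
\Delta M_i=N\frac{\alpha_i}{4\pi}B,\qquad
\Delta m_f^2=N\sum_ic_i^f\left(\frac{\alpha_i}{4\pi}\right)^2|B|^2 .
\end{equation}
The same type of matching appears in \cite{Choi:2009,Huitu:2015}.

Put $B'=\epsilon B/2$. The measured gaugino parameter is now
$\Mb=M_{1/2}/r+NB'$, and eq.~(\ref{eq:ints}) gives
\begin{equation}
|\Mb|^2j_i=z_S|M_{1/2}|^2\Bigl(h_i+\frac{h_i^2}r\Bigr)
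-z_S|\Mb|^2(h_i+h_i^2)+N|B'|^2h_i^2-\epsilon Nm_H^2z_Srh_i .
\end{equation}
This is again of the form (\ref{eq:pq}). Using $r=1+Nrz_S$, the coefficient of
$h_i^2$ becomes a perfect square:
\begin{equation}
p=z_S\,\frac{|M_{1/2}|^2-|\Mb|^2-\epsilon Nrm_H^2}{|\Mb|^2},\qquad
q=Nr\,\Bigl|z_S-\frac{B'}{\Mb}\Bigr|^2\ge0 .
\end{equation}
By Result \ref{r:formula}, {\em the same root of $F$ gives the seesaw scale for
all $m_H^2$ and $B$}, unless all three $j_i$ vanish. For $B=0$, $q$ keeps its
1-loop value. The $j_i$ then can not all vanish, and eq.~(\ref{eq:N}) still
gives the index. This remains true for $m_H^2>(r+1)\Mb^2\ln(M_G/m_{SS})$, where
the 2-loop term is large enough to reverse the sign of $p$.

We have not included the remaining 2-loop terms, the mass splittings inside the
heavy multiplets, or GUT-scale thresholds. At fixed $z_k$ they are of order
$\epsilon$, but 2-loop corrections are known to be numerically sizeable in
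these models \cite{Hirsch:2008,Esteves:2010}. They may well be comparable to
the differences between seesaw types shown below.

\subsection{Required accuracies on mass measurements}

Table \ref{tab:num} shows the size of the effects. Its entries follow by direct
substitution in eqs.~(\ref{eq:pq}) and (\ref{eq:pq1}). In these examples the
ratio $P_3/P_2$ depends mainly on the seesaw scale, while $\Sigma$ at a given
scale depends strongly on the type.

\begin{table}[h]
\begin{tabular}{|c|c|c|ccc|cc|}
\hline
type & $m_{SS}$ [GeV] & $z_S$ & $j_1$ & $j_2$ & $j_3$ & $\Sigma$ & $P_3/P_2$\\
\hline
II & $10^{15}$ & 0.0191 & 0.008 & 0.009 & 0.010 & 0.041 & 1.68\\
II & $10^{14}$ & 0.0337 & 0.027 & 0.033 & 0.040 & 0.161 & 1.82\\
II & $10^{13}$ & 0.0484 & 0.061 & 0.082 & 0.107 & 0.428 & 1.98\\ \hline
III & $10^{15}$ & 0.0191 & 0.022 & 0.025 & 0.028 & 0.114 & 1.67\\
III & $1.8\times10^{14}$ & 0.0300 & 0.075 & 0.090 & 0.106 & 0.428 & 1.77\\
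III & $10^{14}$ & 0.0337 & 0.109 & 0.133 & 0.159 & 0.643 & 1.81\\ \hline
\end{tabular}
\caption{\label{tab:num}One-loop observables for $\ab=1/25$ and
$M_G=2\times10^{16}$ GeV. The $24$-plets are degenerate.}
\end{table}

For a rough error estimate, let $m_Q$, $m_U$ and $m_D$ have independent
relative errors $\eta$, and ignore all other errors. We take squark masses
squared of about $5\Mb^2$, as appropriate for small $m_0$. Larger squark masses
increase the errors in proportion to their square. Eqs.~(\ref{eq:P}) and
(\ref{eq:Sigma}) give
\begin{equation}
\Delta(\Sigma)\simeq22\,\eta,\qquad \Delta(P_3-2P_2)\simeq35\,\eta .
\end{equation}
A $1\sigma$ signal of type-II in $\Sigma$ thus needs $\eta\simeq2\%$, $0.7\%$
and $0.2\%$ for $m_{SS}=10^{13}$, $10^{14}$ and $10^{15}$ GeV.

Identifying the type is harder. The third and fifth rows of the table have the
same $\Sigma$ and differ by $0.04$ in $P_3-2P_2$. Separating them at $1\sigma$
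needs $\eta\simeq10^{-3}$. Ref.~\cite{HRP} was therefore right that very high
precision is required, although the difference is present already at 1-loop
order.

Eq.~(\ref{eq:inv}) is more demanding still, because it leaves $p$ free. Its
error is $\Delta(\ln m_{SS})=\Delta(F)/(\epsilon|F'|)$, with $F'$ from
eq.~(\ref{eq:Fp}). For the third row this is about $3\times10^4\,\eta$. If the
heavy soft terms are known or small, $P_2$ and $P_3$ give a much more accurate
determination.

\section{Conclusions and discussion}
\label{sec:concl}

We have asked how much of a heavy sector of complete $SU(5)$ multiplets is
fixed by the superpartner spectrum. At 1-loop order the relevant observables
are three moments of one non-negative function, eq.~(\ref{eq:spec}). Two
sectors can have the same moments only if their running gauge couplings cross
at least three times.

For universal sfermion masses it follows that a single threshold can not be
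imitated by any other sector, and that the three $24$-plet masses of type-III
are determined. The first statement corrects the 1-loop degeneracy reported in
\cite{HRP}, and the second answers a question left open there. The seesaw scale
is a root of the polynomial (\ref{eq:F}), independently of the seesaw type and
of the leading effects of the heavy soft terms. With only $SU(5)$ boundary
conditions, a one-threshold fit gives the bounds (\ref{eq:bounds}) on the true
heavy spectrum.

These statements concern the information contained in the spectrum. Extracting
the seesaw type needs squark masses at the per-mille level, and resolving
several thresholds will need more. This is a distant prospect for the multi-TeV
spectra favoured by the Higgs mass \cite{Hirsch:2012}. Two theoretical
questions also remain. One is whether uniqueness persists for the full 2-loop
RGEs at the physical value of $\ab$. The other is whether type-II can be
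identified when its first-generation Yukawa couplings are large.

\end{document}
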